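\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\uu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\ta{\mathtt{a}}
\def\tb{\mathtt{b}}
\def\CR{\mathrm{E}}
\def\RTB{\mathrm{RTB}}
\def\colour{\mathrm{colour}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}
\begin{frontmatter}
\title{The minimal critical exponent of balanced sequences\\ over all alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the determination of the least critical exponent of infinite balanced sequences. Dvo\v r\'akov\'a, Pelantov\'a, Opo\v censk\'a and Shur conjectured that over $d\geq 11$ letters it equals $\frac{d-1}{d-2}$. They proved the lower bound and showed that it is attained for even $d\geq 12$ and, by computer, for $d=11$. We prove that it is attained for every odd $d\geq 11$, which settles the conjecture. Our sequences are colourings of Sturmian sequences with quadratic slopes. For $d=2m+3$, the slope comes from a factorization of $m(m+1)$ into two continued fractions with small partial quotients. The proof does not use a computer.
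\end{abstract}
\end{frontmatter}

\section{Introduction}

How little can an infinite sequence repeat itself? This question, which goes back to Thue, is usually phrased in terms of the \emph{critical exponent}: the supremum, over all non-empty factors of the sequence, of the length of the factor divided by its minimal period. Dejean \cite{Dej72} predicted that the least critical exponent over $d\geq 5$ letters is $\frac{d}{d-1}$. Carpi \cite{Car07} proved this for large alphabets, and the last cases were settled by Currie and Rampersad \cite{CuRa11} and by Rao \cite{Rao11}. The same question has been asked for many restricted classes, such as episturmian sequences \cite{DvPe24} and sequences rich in palindromes \cite{DMP26}.

This paper concerns balanced sequences, in which any two factors of equal length contain each letter the same number of times, up to an error of one. Let $\RTB(d)$ denote the infimum of the critical exponents of balanced sequences over $d$ letters. Carpi and de Luca \cite{CaLu00} showed that $\RTB(2)=\frac{5+\sqrt5}{2}$. Rampersad, Shallit and Vandomme \cite{RSV19} found $\RTB(3)=2+\frac{\sqrt2}{2}$ and $\RTB(4)=\frac{5+\sqrt5}{4}$, and proposed the value $\frac{d-2}{d-3}$ for $d\geq 5$. By the work of Baranwal and Shallit \cite{Bar20,BaSh19} and of Dolce, Dvo\v r\'akov\'a and Pelantov\'a \cite{DDP23}, this value is correct for $5\leq d\leq 10$.

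Dvo\v r\'akov\'a, Pelantov\'a, Opo\v censk\'a and Shur \cite{DPOS22} discovered that the pattern changes at eleven letters. They proved that $\RTB(d)\geq\frac{d-1}{d-2}$ for $d\geq 11$, with equality for all even $d\geq 12$. They also reported a sequence, found and checked by computer, that gives equality for $d=11$, and they conjectured that equality holds for all $d\geq 11$. This left open all odd $d\geq 13$; see also \cite{DDP23,DOP23}.

In this paper we prove the conjecture (Theorem~\ref{t:main}):
$$
\RTB(d)=\frac{d-1}{d-2}\qquad\text{for every } d\geq 11 .
$$
Moreover, the infimum is always attained by a colouring of a Sturmian sequence with a quadratic slope.

The construction in \cite{DPOS22} for even $d$ splits the alphabet into two equal halves, so that a single continued fraction governs all long repetitions. No such splitting exists for $d=2m+3$. We extend instead the lopsided colouring of the eleven-letter example from \cite{DPOS22}. Long repetitions are then governed by two continued fractions, those of the inverse slope $\alpha$ and of $\beta=m(m+1)/\alpha$. In Section~\ref{s:upper} we give conditions on $\alpha$ and $\beta$ under which the critical exponent is $\frac{d-1}{d-2}$. In Section~\ref{s:sequences} we satisfy these conditions. For $d\geq 19$ we use Cantor sets, in the manner of Hall's theorem on products of continued fractions \cite{Hall47}, and for the four remaining alphabets we give $\alpha$ and $\beta$ explicitly.

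\section{Preliminaries}

We write $|w|$ for the length of a finite word $w$ and $w^\omega$ for the sequence $www\cdots$. A word $w$ of length $n$ is a \emph{factor} of a sequence $\vv=v_0v_1v_2\cdots$ if $w=v_t\cdots v_{t+n-1}$ for some $t\geq 0$, called an \emph{occurrence} of $w$. The \emph{exponent} of a non-empty word is its length divided by its minimal period. The \emph{critical exponent} $\CR(\vv)$ is the supremum of the exponents of the non-empty factors of $\vv$. A factor of length $P+n$ has period $P$ exactly when its prefix and suffix of length $n$ coincide. Hence, for $D>0$, we have $\CR(\vv)\leq 1+\frac1D$ as soon as
\begin{equation}\label{eq:goal}
P\geq D|w|\quad\text{whenever a non-empty word $w$ occurs at $t$ and $t+P$, $P\geq 1$.}
\end{equation}

We need some standard facts on continued fractions \cite[Chapter~X]{HaWr}. Let $\alpha=[a_0,a_1,a_2,\ldots]$ be a positive irrational number. Its \emph{complete quotients} are $\alpha_N=[a_N,a_{N+1},\ldots]$. Its convergents are $p_N/q_N$, where $p_{-1}=q_0=1$, $q_{-1}=0$, $p_0=a_0$, and both sequences satisfy $X_{N+1}=a_{N+1}X_N+X_{N-1}$. The numbers $\eta_N=(-1)^N(q_N\alpha-p_N)$ are positive and decrease from $\eta_{-1}=1$ to $0$. For $N\geq 0$,
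\begin{equation}\label{eq:cf}
\frac{\eta_{N-1}}{\eta_N}=\alpha_{N+1},\qquad q_N\eta_N=\frac{1}{\alpha_{N+1}+q_{N-1}/q_N}\,.
\end{equation}
By Legendre's theorem, a reduced fraction $p/q$ with $q\geq 1$ and $q|q\alpha-p|<\frac12$ is a convergent of $\alpha$. We put
$$
Q_N=p_N+q_N,\qquad \lambda_N(\alpha)=\alpha_{N+1}+\frac{Q_{N-1}}{Q_N}\,.
$$
The identity $p_Nq_{N-1}-p_{N-1}q_N=(-1)^{N+1}$ gives $Q_N\eta_{N-1}+Q_{N-1}\eta_N=\alpha+1$. Thus for $N\geq 0$,
\begin{equation}\label{eq:lambda}
Q_N\eta_N=\frac{\alpha+1}{\lambda_N(\alpha)}\,,\qquad 1<\lambda_N(\alpha)\leq\alpha_{N+1}+1 .
\end{equation}

\subsection{Sturmian sequences}

We use the description of Sturmian sequences as codings of rotations \cite{BeSe02}. Let $\alpha>1$ be irrational and define a map $T$ on $[0,\alpha+1)$ by
$$
T(z)=\begin{cases} z+\alpha & \text{if } 0\leq z<1,\\ z-1 & \text{if } 1\leq z<\alpha+1.\end{cases}
$$
This is the rotation by $-1$ of the circle $\mathbb R/(\alpha+1)\mathbb Z$. Put $z_t=T^t(\alpha)$, and let $u_t=\ta$ if $z_t<1$ and $u_t=\tb$ otherwise. Then $\uu_\alpha=u_0u_1u_2\cdots$ is a Sturmian sequence. Its \emph{slope}, the ratio of the frequencies of $\ta$ and $\tb$, is $\theta=1/\alpha$. The word $\tb^n$ occurs at $t$ if and only if $z_t\geq n$. In particular, if $\alpha>2$, then every $\ta$ is followed by $\tb\tb$.

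The next lemma bounds the length of a repeated factor. Its last part rests on the argument familiar from the three distance theorem. Throughout the paper,
$$
f(x)=\frac{(x+2)^2}{4x}\,.
$$

\begin{lemma}\label{l:sturm}
Let a word $u$ of length $n\geq 1$ occur in $\uu_\alpha$ at $t$ and $t+P$, where $P\geq 1$. Suppose that $u_t\cdots u_{t+P-1}$ contains $k$ letters $\ta$ and $\ell$ letters $\tb$, and put $\Delta=|k\alpha-\ell|$.
\begin{enumerate}
\item If $u=\tb^n$, then $n+\Delta<\alpha+1$.
\item If $u$ contains $\ta$, then $\Delta<1$.
\item If $u$ contains $\ta$, and $\Lambda\geq 4$ satisfies $\lambda_N(\alpha)\leq\Lambda$ for all $N\geq 0$, then
$$(n+2)\Delta<(\alpha+1)f(\Lambda).$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $z_{t+P}-z_t=k\alpha-\ell$, which is non-zero since $\alpha$ is irrational. During the next $n$ steps both points undergo the same translations, so
\begin{equation}\label{eq:parallel}
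z_{t+P+h}-z_{t+h}=k\alpha-\ell\qquad\text{for } 0\leq h\leq n.
\end{equation}
If $u=\tb^n$, then $z_t$ and $z_{t+P}$ lie in $[n,\alpha+1)$. If $u$ contains $\ta$, then for some $h$ both points in \eqref{eq:parallel} lie in $[0,1)$. This proves Items 1 and 2.

For Item 3, choose $s\in\{t,t+P\}$ with the smaller value of $z_s$. By \eqref{eq:parallel}, the $n+1$ points $z_s,\ldots,z_{s+n}$ avoid the arc $J=[\alpha+1-\Delta,\alpha+1)$. Since $0<\Delta<1$, there is $N\geq 0$ with $\eta_N\leq\Delta<\eta_{N-1}$. Let $r\geq 1$ be the least integer such that $\eta':=\eta_{N-1}-r\eta_N\leq\Delta$. Then $\eta'+\eta_N>\Delta\geq\eta_N$, so $\eta'>0$. Put $Q'=rQ_N+Q_{N-1}$.

For every $i$ we have $-Q_i\equiv q_i\alpha-p_i=(-1)^i\eta_i$ modulo $\alpha+1$. Hence $T^{Q_N}$ and $T^{-Q'}$ are the rotations by $(-1)^N\eta_N$ and $(-1)^N\eta'$, respectively. Consider the set
$$Z=\{z_{s+h}: 0\leq h<Q_N+Q'\}.$$
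The point $z_{s+h}\in Z$ is mapped into $Z$ by $T^{Q_N}$ if $h<Q'$, and by $T^{-Q'}$ if $h\geq Q'$. We can therefore travel around the circle indefinitely, in a fixed direction and within $Z$, by steps of lengths $\eta_N$ and $\eta'$. Neither step can jump over a half-open arc of length $\Delta$. So $Z$ meets $J$, which forces $n+2\leq Q_N+Q'$. Using \eqref{eq:cf}, \eqref{eq:lambda} and the inequality $xy\leq\frac14(x+y)^2$, we obtain
\begin{align*}
(n+2)\Delta&<\bigl((r+1)Q_N+Q_{N-1}\bigr)\bigl(\eta_{N-1}-(r-1)\eta_N\bigr)\\
&=Q_N\eta_N\Bigl(r+1+\frac{Q_{N-1}}{Q_N}\Bigr)(\alpha_{N+1}-r+1)\leq(\alpha+1)f\bigl(\lambda_N(\alpha)\bigr).
\end{align*}
Finally, $f$ is convex on $[1,\Lambda]$ and $f(1)=f(4)\leq f(\Lambda)$, so $f(\lambda_N(\alpha))\leq f(\Lambda)$.
\end{proof}

\subsection{Balanced sequences}

A sequence is \emph{balanced} if, for each letter, the numbers of its occurrences in two factors of the same length never differ by more than one.

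\begin{definition}
A periodic sequence is a \emph{constant gap sequence} if the occurrences of each of its letters form an arithmetic progression. The difference of this progression is the \emph{gap} of the letter. For a sequence $\uu$ over $\{\ta,\tb\}$, the \emph{colouring} $\colour(\uu,\yy,\yy')$ arises when, for every $i$, the $i$-th letter $\ta$ of $\uu$ is replaced by the $i$-th letter of $\yy$, and the $i$-th letter $\tb$ by the $i$-th letter of $\yy'$.
\end{definition}

\begin{theorem}[\cite{Hub00}]\label{t:hubert}
If $\uu$ is Sturmian and $\yy,\yy'$ are constant gap sequences over disjoint alphabets, then $\colour(\uu,\yy,\yy')$ is balanced.
\end{theorem}

We denote by $\pi$ the morphism that sends the letters of $\yy$ to $\ta$ and the letters of $\yy'$ to $\tb$. We also use the main result of \cite{DPOS22}.

\begin{theorem}[\cite{DPOS22}]\label{t:known}
Every balanced sequence $\vv$ over $d\geq 11$ letters satisfies $\CR(\vv)\geq\frac{d-1}{d-2}$. For every even $d\geq 12$, equality holds for a colouring, by constant gap sequences, of a Sturmian sequence with a quadratic slope.
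\end{theorem}

\section{Upper Bounds on Critical Exponent}\label{s:upper}

From now on, $m\geq 4$ is an integer and
$$
d=2m+3,\qquad D=d-2=2m+1,\qquad M=m(m+1).
$$
Let $\yy=(\mathtt{AB})^\omega$. Let $\yy'_m$ take its letters alternately from $(1\,2\cdots m)^\omega$ and $(1'\,2'\cdots(m+1)')^\omega$. In $\yy'_m$, unprimed letters have gap $2m$ and primed letters have gap $2m+2$. By Theorem~\ref{t:hubert},
$$
\xx_{d,\alpha}=\colour(\uu_\alpha,\yy,\yy'_m)
$$
is a balanced sequence over $d$ letters for every irrational $\alpha>1$.

\begin{example}
For $m=4$ we get $\yy'_4=1\,1'\,2\,2'\,3\,3'\,4\,4'\,1\,5'\,2\,1'\,3\,2'\cdots$, of period $40$. Up to the names of the letters, $\yy$ and $\yy'_4$ are the constant gap sequences of the eleven-letter example in \cite{DPOS22}.
\end{example}

The aim of this section is the following criterion.

\begin{theorem}\label{t:criterion}
Let $\alpha,\beta$ be irrational numbers with $\alpha\beta=M$. Suppose that
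\begin{itemize}
\item[\rm(i)] $m+\frac32<\alpha<m+2$;
\item[\rm(ii)] $|k\alpha-2M|\geq\alpha-m-1$ for every integer $k$;
\item[\rm(iii)] there are $\Lambda\geq 4$ and $\mu$ such that $\lambda_N(\alpha)\leq\Lambda$ for all $N\geq 0$, the complete quotients of $\beta$ satisfy $\beta_N+1\leq\mu$ for all $N\geq 1$, and
$$\mu f(\Lambda)\leq\frac{4M}{D}\,.$$
\end{itemize}
Then $\CR(\xx_{d,\alpha})=\frac{d-1}{d-2}$.
\end{theorem}

For the rest of the section we assume (i)--(iii). We fix a word $w$ of length $n\geq 1$ that occurs in $\xx_{d,\alpha}$ at $t$ and $t+P$, where $P\geq 1$. Then $u=\pi(w)$ occurs in $\uu_\alpha$ at the same two positions. We define $k$, $\ell$ and $\Delta$ as in Lemma~\ref{l:sturm}, so that $P=k+\ell$. In view of \eqref{eq:goal}, we have to show that $P\geq Dn$.

\begin{lemma}\label{l:div}
\leavevmode
\begin{enumerate}
\item If $u$ contains $\ta$, then $k$ is positive and even.
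\item If $u$ contains $\tb$, then $\ell$ is a positive multiple of $2m$ or of $2m+2$.
\item If $u$ contains $\tb$ at least twice, then $\ell$ is a positive multiple of $2M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u_{t+h}=u_{t+P+h}$ for $0\leq h<n$, each of the words $u_{t+h}\cdots u_{t+P+h-1}$ with $0\leq h<n$ contains $k$ letters $\ta$ and $\ell$ letters $\tb$. If $u_{t+h}=\ta$, then $k\geq 1$, and the two equal letters of $\xx_{d,\alpha}$ at positions $t+h$ and $t+P+h$ come from positions of $\yy$ at distance $k$. Thus $k$ is even. In the same way, if $u_{t+h}=\tb$, then $\ell$ is a positive multiple of the gap of the corresponding letter of $\yy'_m$. Two successive letters $\tb$ of $u$ receive neighbouring letters of $\yy'_m$, whose gaps are $2m$ and $2m+2$. The least common multiple of these gaps is $2M$.
\end{proof}

Conditions (i) and (ii) take care of short factors.

\begin{proposition}\label{p:short}
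If $u$ contains no $\ta$ or at most one $\tb$, then $P\geq Dn$. The inequality is strict unless $u=\tb$.
\end{proposition}

\begin{proof}
As every $\ta$ in $\uu_\alpha$ is followed by $\tb\tb$, there are four cases. In each of them we use Lemmas~\ref{l:sturm} and~\ref{l:div} and condition (i).
\begin{itemize}
\item $u=\ta$:\quad Here $k\geq 2$ and $\Delta<1$, so $P>\ell>2\alpha-1>D$.

\item $u=\tb$:\quad Here $\ell\geq 2m>\alpha>\Delta$, so $k\neq 0$. Hence $P\geq 2m+1=D$.

\item $u\in\{\ta\tb,\tb\ta\}$:\quad Here $\Delta<1$ and $k$ is positive and even. If $k=2$, then
$$2m+2<2\alpha-1<\ell<2\alpha+1<2m+5<4m,$$
so $\ell$ is a multiple of neither $2m$ nor $2m+2$, a contradiction. Thus $k\geq 4$ and $P>\ell>4\alpha-1>2D$.

\item $u=\tb^n$, $n\geq 2$:\quad Here $\ell$ is a positive multiple of $2M$, and $n+\Delta<\alpha+1$ gives $n\leq m+2$. If $\ell\geq 4M$, then
$$P\geq 4m(m+1)>(2m+1)(m+2)\geq Dn.$$
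Let $\ell=2M$. By (ii), $n<\alpha+1-\Delta\leq m+2$, so $n\leq m+1$. From $\Delta<\alpha$ we get
$$k>\frac{2M}{\alpha}-1>\frac{2m(m+1)}{m+2}-1>2m-3\geq m+1.$$
Therefore $P>2M+m+1=D(m+1)\geq Dn$.\qedhere
\end{itemize}
\end{proof}

For the other factors, $(k,\ell)$ lies in $2\mathbb Z\times 2M\mathbb Z$. The continued fraction of $\beta$ tells us how small $\Delta$ can be on this lattice.

\begin{lemma}\label{l:approx}
For all integers $i\geq 0$ and $j\geq 1$,
$$(i+Mj)\,|i\alpha-Mj|\geq\frac{M(\alpha+1)}{\mu}\,.$$
\end{lemma}

\begin{proof}
Write $\beta=[b_0,b_1,b_2,\ldots]$ and put
$$\gamma=\frac{\alpha}{M(\alpha+1)}=\frac{1}{M+\beta}=[0,M+b_0,b_1,b_2,\ldots].$$
With $R=i+Mj$ we have $i\alpha-Mj=M(\alpha+1)(R\gamma-j)$. So it suffices to prove that $R|R\gamma-j|\geq 1/\mu$ for all positive integers $R$ and $j$. We may assume that they are coprime and, since $\mu>2$, that $R|R\gamma-j|<\frac12$. By Legendre's theorem, $j/R$ is then the $N$-th convergent of $\gamma$ for some $N$, and $N\geq 1$ because $j\neq 0$. As $\gamma_{N+1}=\beta_N$, formula \eqref{eq:cf} applied to $\gamma$ yields $R|R\gamma-j|\geq 1/(\beta_N+1)\geq 1/\mu$.
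\end{proof}

\begin{proposition}\label{p:long}
If $u$ contains $\ta$ and at least two letters $\tb$, then $P>D(n+2)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:div}, $k=2i$ and $\ell=2Mj$ with $i,j\geq 1$. Applying in turn Lemma~\ref{l:approx}, condition (iii) and Item 3 of Lemma~\ref{l:sturm}, we get
$$
P\Delta=4(i+Mj)\,|i\alpha-Mj|\geq\frac{4M(\alpha+1)}{\mu}\geq D(\alpha+1)f(\Lambda)>D(n+2)\Delta .
$$
It remains to divide by $\Delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Propositions~\ref{p:short} and~\ref{p:long} establish \eqref{eq:goal}. Hence $\CR(\xx_{d,\alpha})\leq 1+\frac1D=\frac{d-1}{d-2}$. The opposite inequality is given by Theorem~\ref{t:known}.
\end{proof}

\begin{remark}
The equality $P=Dn$ can hold only for $u=\tb$. So every factor of $\xx_{d,\alpha}$ with exponent $\frac{d-1}{d-2}$ has length $d-1$. The sequences constructed in \cite{DPOS22} for even $d$ have the same property.
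\end{remark}

\section{Optimal Balanced Sequences over Odd Alphabets}\label{s:sequences}

In this section we prove our main result.

\begin{theorem}\label{t:main}
For every $d\geq 11$, the least critical exponent of a balanced sequence over $d$ letters is $\frac{d-1}{d-2}$. It is attained by a colouring of a Sturmian sequence with a quadratic slope.
\end{theorem}

By Theorem~\ref{t:known}, it is enough to provide a suitable sequence for each odd $d\geq 11$. Theorem~\ref{t:large} does this for $d\geq 19$, and Theorem~\ref{t:small} for $11\leq d\leq 17$.

\subsection{Balanced sequences over $d$ letters with $d\geq 19$, $d$ odd}

\begin{theorem}\label{t:large}
For every odd $d\geq 19$ there is a quadratic irrational $\alpha$ such that $\CR(\xx_{d,\alpha})=\frac{d-1}{d-2}$.
\end{theorem}

The theorem will follow from a factorization of $M$.

\begin{proposition}\label{p:product}
For every $m\geq 8$ there are quadratic irrationals
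$$\alpha=[m+1,1,a_2,a_3,\ldots],\qquad\beta=[m-1,b_1,b_2,\ldots]$$
such that $\alpha\beta=m(m+1)$, $b_1\geq 2$, and $a_N,b_N\leq 4$ for all $N\geq 1$.
\end{proposition}

Hall \cite{Hall47} proved that every real number greater than $1$ is a product of two continued fractions whose partial quotients, apart from the integer parts, are at most $4$. We need to prescribe the first terms as well, so we adapt his method, in the form given to it by Newhouse's gap lemma \cite{New79}; see also \cite{Ast00}. Lemmas~\ref{l:gap} and~\ref{l:thick} are versions of these classical tools, and we prove them for completeness.

\begin{definition}
Start with a compact interval, the \emph{bridge} of level $0$. For $n=0,1,2,\ldots$, remove from each bridge of level $n$ a non-empty open interval, a \emph{hole} of level $n$, so that two closed intervals remain. These are the bridges of level $n+1$. The set of points that are never removed is called \emph{thick} if every hole is shorter than both bridges created by its removal, and the maximal length of a bridge of level $n$ tends to $0$.
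\end{definition}

A thick set is compact and contains the endpoints of all its holes. Its translates and reflections are thick as well.

\begin{lemma}\label{l:gap}
Let $K,K'$ be thick sets. If there are $x_1,x_2\in K$ and $y_1,y_2\in K'$ with $x_1<y_1<x_2<y_2$, then $K\cap K'\neq\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $K$ and $K'$ are disjoint, and let $\varepsilon>0$ be the distance between them. Call a hole of $K$ and a hole of $K'$ \emph{linked} if each contains exactly one endpoint of the other. Two linked holes both have length at least $\varepsilon$.

The point $y_1$ lies in a hole $(c,c')$ of $K$ with $c'\leq x_2$. Then $y_1<c'<y_2$, so $c'$ lies in a hole $(e,e')$ of $K'$ with $e\geq y_1>c$. Thus a linked pair exists.

Now take any linked pair $(c,c')$, $(e,e')$. After exchanging the two sets and reflecting the line if necessary, we may assume that $(c,c')$ is a hole of $K$, that $c'-c\geq e'-e$, and that $c<e<c'<e'$. The bridge created to the right of $(c,c')$ starts at $c'$ and is longer than $c'-c$, so it contains $e'$. As $e'\notin K$, this bridge contains a hole $(g,g')$ of $K$ with $g<e'<g'$. This hole is linked with $(e,e')$, because $e<c'\leq g$, and its level is higher than that of $(c,c')$.

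Hence there are linked pairs with an arbitrarily large sum of levels. This is impossible, since all holes of sufficiently high level are shorter than $\varepsilon$.
\end{proof}

For integers $h\geq 0$, $c_0\geq 7$, $c_1,\ldots,c_h\in\{1,2,3,4\}$ and $c\in\{1,2,3\}$, let $F(c_0,\ldots,c_h;c)$ be the set of all infinite continued fractions $[c_0,\ldots,c_h,c_{h+1},\ldots]$ such that $c_{h+1}\geq c$ and $c_i\leq 4$ for all $i\geq 1$.

\begin{lemma}\label{l:thick}
The image of $F(c_0,\ldots,c_h;c)$ under the logarithm is thick.
\end{lemma}

\begin{proof}
Put $\tau=[0,\overline{4,1}]=\frac{\sqrt2-1}{2}$; then $[0,\overline{1,4}]=4\tau$. With $\varphi(x)=[c_0,\ldots,c_h,x]$, the convex hull of $F=F(c_0,\ldots,c_h;c)$ is $\varphi([c+\tau,4+4\tau])$. Split $F$ into two parts according to whether $c_{h+1}=c$ or $c_{h+1}>c$. Their convex hulls are
$$I_1=\varphi([c+\tau,c+4\tau])\quad\text{and}\quad I_2=\varphi([c+1+\tau,4+4\tau]),$$
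and they are separated by the hole $H=\varphi((c+4\tau,c+1+\tau))$. The first part is $F(c_0,\ldots,c_h,c;1)$. The second is $F(c_0,\ldots,c_h;c+1)$ if $c\leq 2$, and $F(c_0,\ldots,c_h,4;1)$ if $c=3$. So the splitting can be iterated. Any three successive steps fix at least one more partial quotient. Hence the lengths of the bridges tend to $0$ uniformly, and the points never removed form exactly the set $F$.

Let $q,q'$ be the denominators of $[c_0,\ldots,c_h]$ and of the preceding convergent ($q'=0$ if $h=0$), and put $y=q'/q\geq 0$. Then
$$|\varphi(x)-\varphi(x')|=\frac{|x-x'|}{q^2(x+y)(x'+y)}\,.$$
It follows that
\begin{align*}
\frac{|I_1|}{|H|}&=\frac{3\tau}{1-3\tau}\cdot\frac{c+1+\tau+y}{c+\tau+y}>\frac{3\tau}{1-3\tau}>1.6,\\
\frac{|I_2|}{|H|}&=\frac{3-c+3\tau}{1-3\tau}\cdot\frac{c+4\tau+y}{4+4\tau+y}\geq\frac{(3-c+3\tau)(c+4\tau)}{(1-3\tau)(4+4\tau)}\,.
\end{align*}
For $c=1,2,3$ the last expression exceeds $2.6$, $2.5$ and $1.3$, respectively. All our intervals lie in $[c_0,c_0+1]$, so taking logarithms multiplies each ratio of lengths by at least $\frac{c_0}{c_0+1}\geq\frac78$. Since $1.3\cdot\frac78>1$, the lemma follows.
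\end{proof}

The next lemma turns a factorization of $M$ into a quadratic one. The idea behind it, that multiplying a continued fraction by an integer is a finite-state process, goes back to Hall \cite{Hall47} and Raney \cite{Ran73}.

\begin{lemma}\label{l:periodic}
Let $\alpha=[a_0,a_1,\ldots]$ and $\beta=[b_0,b_1,\ldots]$ be positive irrationals with bounded partial quotients and $\alpha\beta=M$. Then there are indices $1\leq h<h'$ and $1\leq g<g'$ such that the numbers
$$
\tilde\alpha=[a_0,\ldots,a_h,\overline{a_{h+1},\ldots,a_{h'}}],\qquad
\tilde\beta=[b_0,\ldots,b_g,\overline{b_{g+1},\ldots,b_{g'}}]
$$
satisfy $\tilde\alpha\tilde\beta=M$.
\end{lemma}

\begin{proof}
Let $p_i/q_i$ and $p'_j/q'_j$ be the convergents of $\alpha$ and $\beta$. Put
$$
A_h=\prod_{i=0}^h\begin{pmatrix}a_i&1\\1&0\end{pmatrix}=\begin{pmatrix}p_h&p_{h-1}\\q_h&q_{h-1}\end{pmatrix},
\qquad S=\begin{pmatrix}0&M\\1&0\end{pmatrix},
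$$
and define $B_g$ from $\beta$ in the same way. Up to sign, the entries of $B_g^{-1}SA_h$ are the integers $Mq_iq'_j-p_ip'_j$ with $i\in\{h-1,h\}$ and $j\in\{g-1,g\}$. For $i,j\geq 0$ we have $|q_i\alpha-p_i|<1/q_i$ and $|q'_j\beta-p'_j|<1/q'_j$, whence
$$
|Mq_iq'_j-p_ip'_j|\leq\alpha\,\frac{q_i}{q'_j}+\beta\,\frac{q'_j}{q_i}+1 .
$$
Let $g(h)$ be the largest $g$ with $q'_g\leq q_h$; it tends to infinity with $h$. Since the partial quotients are bounded, so are all ratios between $q_{h-1}$, $q_h$, $q'_{g(h)-1}$ and $q'_{g(h)}$ for large $h$. Hence the integer matrices $B_{g(h)}^{-1}SA_h$ are bounded, and one of them, say $C$, appears infinitely often. So there are $1\leq h<h'$ and $1\leq g<g'$ with
$$B_g^{-1}SA_h=B_{g'}^{-1}SA_{h'}=C.$$

Write $A_{h'}=A_hU$ and $B_{g'}=B_gV$. Then $V^{-1}CU=C$, and therefore $(B_gV^n)^{-1}S(A_hU^n)=C$ for all $n\geq 0$. The first columns of $A_hU^n$ and $B_gV^n$ give convergents $p/q$ of $\tilde\alpha$ and $p'/q'$ of $\tilde\beta$. The number $|Mqq'-pp'|$ is the absolute value of the lower left entry of $C$, so it does not depend on $n$. Dividing by $qq'$ and letting $n\to\infty$, we get $\tilde\alpha\tilde\beta=M$.
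\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:product}]
Put $F_1=F(m+1,1;1)$ and $F_2=F(m-1;2)$. Since $m-1\geq 7$, the sets $K=\log F_1$ and $K'=\log M-\log F_2$ are thick by Lemma~\ref{l:thick}. For $0<x<1$ we have
$$
\frac{M}{m-1+x}=m+1+s(x),\qquad\text{where}\quad s(x)=(1-x)\,\frac{m+1}{m-1+x}\,.
$$
As $m\geq 8$, we have $1-x<s(x)\leq\frac{9(1-x)}{7+x}$. Consequently,
\begin{equation}\label{eq:interleave}
2-\sqrt2<s(\sqrt2-1)<0.72<\sqrt3-1<3-\sqrt5<s(\sqrt5-2).
\end{equation}
The numbers $2-\sqrt2=[0,1,1,\overline2]$ and $\sqrt3-1=[0,\overline{1,2}]$ are fractional parts of elements of $F_1$. The numbers $\sqrt2-1=[0,\overline2]$ and $\sqrt5-2=[0,\overline4]$ are fractional parts of elements of $F_2$. Thus \eqref{eq:interleave} provides the four points required in Lemma~\ref{l:gap}, and $K$ meets $K'$. In other words, $\alpha\beta=M$ for some $\alpha\in F_1$ and $\beta\in F_2$. Lemma~\ref{l:periodic} replaces them by $\tilde\alpha\in F_1$ and $\tilde\beta\in F_2$ with the same product. These have eventually periodic continued fractions, so they are quadratic irrationals.
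\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Here $m\geq 8$. We take $\alpha,\beta$ from Proposition~\ref{p:product} and check the conditions of Theorem~\ref{t:criterion}. For $N\geq 1$ we have $\alpha_N<5$ and $\beta_N<5$.

From $\frac65<\alpha_1<2$ we get $\frac12<\alpha-m-1<\frac56$, and (i) follows.

From $\frac{11}{5}<\beta_1<5$ we see that the fractional part of $\beta$ lies in $(\frac15,\frac5{11})$, so that of $2\beta$ lies in $(\frac25,\frac{10}{11})$. Hence for every integer $k$,
$$|k\alpha-2M|=\alpha\,|k-2\beta|>\frac{19}{2}\cdot\frac1{11}>\frac56>\alpha-m-1,$$
which is (ii).

Finally, by \eqref{eq:lambda} we may take $\Lambda=\mu=6$. Since $D\geq 17$,
$$\mu f(\Lambda)=16<D-\frac1D=\frac{4M}{D}\,,$$
and (iii) holds.
\end{proof}

\subsection{Balanced sequences over 11, 13, 15 and 17 letters}

\begin{theorem}\label{t:small}
For $d\in\{11,13,15,17\}$ and the number $\alpha$ given in Table~\ref{tab:slopes}, we have $\CR(\xx_{d,\alpha})=\frac{d-1}{d-2}$.
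\end{theorem}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|l|l}
$d$ & $M$ & $\alpha$ & $\beta$\\ \hline
$11$ & $20$ & $10-2\sqrt5=[5,1,1,\overline{8,2}]$ & $\frac{5+\sqrt5}{2}=[3,\overline1]$\\
$13$ & $30$ & $10-\sqrt{10}=[6,1,5,\overline6]$ & $\frac{10+\sqrt{10}}{3}=[4,\overline{2,1,1}]$\\
$15$ & $42$ & $12-3\sqrt2=[7,1,3,\overline{8,4}]$ & $4+\sqrt2=[5,\overline2]$\\
$17$ & $56$ & $\frac{4(41-\sqrt{15})}{17}=[8,1,2,\overline{1,3,1,1,1,3}]$ & $\frac{41+\sqrt{15}}{7}=[6,2,\overline{2,3}]$
\end{tabular}
\caption{Factorizations $M=\alpha\beta$ for $m=4,5,6,7$.}
\label{tab:slopes}
\end{table}

\begin{proof}
We apply Theorem~\ref{t:criterion}. In each row of the table, $\alpha\beta=M$ and $\alpha=[m+1,1,\ldots]$, so (i) holds.

The number $|k\alpha-2M|=\alpha|k-2\beta|$ is least when $k$ is the integer nearest to $2\beta$. In the four rows this integer is $7$, $9$, $11$ and $13$, and the least values are $1.30\ldots$, $1.53\ldots$, $1.33\ldots$ and $1.56\ldots$, respectively. Since $\alpha-m-1<1$, condition (ii) holds.

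It remains to check (iii). The bounds on complete quotients below refer to indices $N\geq 1$. In the last three cases, the value of $\Lambda$ is justified by \eqref{eq:lambda}.
\begin{itemize}
\item $d=11$:\quad We have $\beta_N=\frac{1+\sqrt5}{2}<1.62$, so we take $\mu=2.62$. If $a_{N+1}\leq 2$, then $\lambda_N(\alpha)<4$. Otherwise $\alpha_{N+1}=4+2\sqrt5<8.48$. In this case either $N=2$ and $Q_{N-1}/Q_N=\frac7{13}$, or $a_N=2$ and $Q_{N-1}/Q_N<\frac12$. So we take $\Lambda=9.1$, and $\mu f(\Lambda)<8.87<\frac{80}{9}$.

\item $d=13$:\quad We have $\alpha_N\leq 3+\sqrt{10}<6.2$ and $\beta_N\leq 1+\frac{\sqrt{10}}{2}<2.6$. With $\Lambda=7.2$ and $\mu=3.6$ we get $\mu f(\Lambda)=10.58<\frac{120}{11}$.

\item $d=15$:\quad We have $\alpha_N<9$ and $\beta_N=1+\sqrt2<2.5$. With $\Lambda=10$ and $\mu=3.5$ we get $\mu f(\Lambda)=12.6<\frac{168}{13}$.

\item $d=17$:\quad We have $\alpha_N<4$ and $\beta_N<4$. With $\Lambda=\mu=5$ we get $\mu f(\Lambda)=12.25<\frac{224}{15}$.\qedhere
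\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:known} gives the lower bound for all $d\geq 11$ and the required sequences for even $d$. For odd $d$, Theorems~\ref{t:large} and~\ref{t:small} give a balanced sequence $\xx_{d,\alpha}$ over $d$ letters with critical exponent $\frac{d-1}{d-2}$. It is a colouring of $\uu_\alpha$, whose slope $1/\alpha$ is a quadratic irrational.
\end{proof}

\section{Conclusion and Open Problems}

Together with the results of \cite{CaLu00,RSV19,Bar20,BaSh19,DDP23}, Theorem~\ref{t:main} determines the least critical exponent of balanced sequences over every alphabet:
$$
\RTB(2)=\frac{5+\sqrt5}{2},\qquad \RTB(3)=2+\frac{\sqrt2}{2},\qquad \RTB(4)=\frac{5+\sqrt5}{4},
$$
$$
\RTB(d)=\frac{d-2}{d-3}\quad\text{for } 5\leq d\leq 10,\qquad \RTB(d)=\frac{d-1}{d-2}\quad\text{for } d\geq 11.
$$

We close with two questions suggested by the proof.
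\begin{itemize}
\item For a given odd $d\geq 19$, a suitable slope can be found by listing eventually periodic continued fractions until one satisfies Proposition~\ref{p:product}. For even $d\geq 14$, the slopes in \cite{DPOS22} are given by a single formula.
\begin{itemize}
\item[\bf Q1] Is there a closed formula giving an optimal slope for every large odd $d$?
\end{itemize}
\item The asymptotic critical exponent takes into account only repetitions whose period tends to infinity. Its least value for balanced sequences was computed for $d\leq 10$ in \cite{DOP23}. The argument of Proposition~\ref{p:long} is not tied to the periods $2$ and $2M$ of our constant gap sequences.
\begin{itemize}
\item[\bf Q2] Can a simultaneous choice of two continued fractions be used to determine the least asymptotic critical exponent of balanced sequences for $d\geq 11$?
\end{itemize}
\end{itemize}

\end{document}
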